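# Derived categories and categorical absorption for tame orders up to dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumann decomposed the derived category of a hereditary order on a curve by means of a maximal overorder, interpreted this as a deformation absorption of singularities, and asked for an analogue on surfaces. We prove such a decomposition for every tame order of global dimension at most three, over any normal base and in any characteristic. On surfaces we split the complement of the overorder into smooth curves and exceptional objects. For smoothings over a base of dimension at most three, we show that a deformation absorption exists if and only if the generic Brauer class is unramified. The overorder theorem is sharp: it fails for a Cohen–Macaulay tame order of global dimension four.

## 1. Introduction

Let $X$ be a noetherian, separated, normal, integral scheme with function field $K$. An *order* is a torsion-free coherent $\mathcal O_X$-algebra $A$ with $A_K$ central simple over $K$. It is *tame* if it is reflexive over $\mathcal O_X$ and hereditary in codimension one. An *overorder* is an order $B$ with $A\subseteq B\subseteq A_K$. Maximal orders are reflexive.

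Put $\operatorname{gldim}A=\sup_x\operatorname{gldim}A_x$, and let $s_x(A)$ be the number of simple $A_x$-modules. We write $D^b(A)$ for the bounded derived category of coherent right modules. In a semiorthogonal decomposition there are no morphisms from right to left.

### Previous results

Let $A$ be a hereditary order on a smooth curve over an algebraically closed field of characteristic zero, ramified at one point $o$ with index $r$. Baumann [B, Theorems A and B] proves the following.

* A sequence of $r-1$ simple modules of the fibre $A(o)$ is a semiorthogonal sequence of $\mathbb P^{\infty,2}$-objects, and absorbs singularities in the sense of Kuznetsov–Shinder [KS].
* These modules push forward to an exceptional sequence in $D^b(A)$. Its complement is $D^b(B)$ for a maximal overorder $B$.

In a remark in [B, §4.3] he asks for a similar decomposition for tame orders of global dimension two, noting that maximal orders on surfaces need not be Azumaya.

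The related decompositions known in higher dimension concern stacks. They cover root stacks [IU, BLS], quotients by finite subgroups of $GL_2(\mathbb C)$ and $GL_3(\mathbb C)$ [IU, K1, K2], and, more precisely, real reflection groups of rank three [IN].

The structure theory of two-dimensional tame orders and their overorders is due to Reiten–Van den Bergh [RV]. Faber–Ingalls–Okawa–Satriano [FIOS] describe modules over tame orders of global dimension two as twisted sheaves on stacks, in characteristic $0$ or $\ge7$ and under a splitting hypothesis. Our proofs need no such description.

### New results

A homomorphism $A\to A'$ is a *homological epimorphism* if $A'\otimes^{\mathbf L}_AA'\to A'$ is an isomorphism.

**Theorem A.** *Let $A$ be a tame order on $X$ with $\operatorname{gldim}A\le3$, and let $B$ be any reflexive overorder. Put $E=\mathcal End_A(B/A)$, and let $\lambda\colon A\to E$ be given by left multiplication.*

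1. *The maps $A\to B$ and $\lambda$ are homological epimorphisms. For all $x$, both $B_x$ and $E_x$ have global dimension at most $\operatorname{gldim}A_x$.*
2. *Restriction of scalars gives an $X$-linear semiorthogonal decomposition with admissible components*
$$D^b(A)=\langle D^b(E),\,D^b(B)\rangle .$$
3. *The associated points of $E$ are the generic points of the divisors along which $A\ne B$. If $\operatorname{gldim}A\le2$, then $\lambda$ is surjective.*

There is no ground field in Theorem A. In the next two theorems, $k$ is algebraically closed of any characteristic, and varieties are quasi-projective over $k$.

Let $C$ be a prime divisor on a surface, with generic point $\eta$. Then $A_\eta/\operatorname{rad}A_\eta$ is a product of $r_C=s_\eta(A)$ matrix algebras over one division algebra. Let $\nu_C\colon\widetilde C\to C$ be the normalization of $C$ in the centre of that division algebra. The following answers Baumann's question.

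**Theorem B.** *Let $A$ be a tame order of global dimension two on a normal surface $X$ over $k$, and let $B$ be any maximal overorder. Then $D^b(A)$ has an $X$-linear semiorthogonal decomposition into the following admissible components, with $D^b(B)$ last:*

* *one copy of $D^b(B)$;*
* *$r_C-1$ copies of $D^b(\widetilde C)$ for each prime divisor $C$;*
* *$n_x$ exceptional objects supported at each closed point $x$, where*
$$n_x=s_x(A)-s_x(B)-\sum_C(r_C-1)\,\#\nu_C^{-1}(x).$$

*The total number of components is finite.*

A *smoothing* over a smooth variety $X$ is a locally free order $A$ with $\operatorname{gldim}A=\dim X$. Over a curve these are the hereditary orders.

A *deformation absorption* for $A$ is an $X$-linear admissible subcategory $\mathcal T\subset D^b(A)$ of torsion complexes such that ${}^\perp\mathcal T$ is smooth and proper over $X$. Over a curve, this is the structure produced by [KS, Theorem 1.5] and [B, Theorem B].

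As in [KS], a subcategory of the derived category of a fibre *absorbs singularities* if it is admissible and both its orthogonals are smooth and proper.

**Theorem C.** *Let $A$ be a smoothing over a smooth $k$-variety $X$ of dimension $d\le3$. A deformation absorption exists if and only if $A_K$ is Brauer equivalent to $\Theta_K$ for an Azumaya algebra $\Theta$ on $X$. In that case $\mathcal T$ can be chosen so that:*

1. *$D^b(A)=\langle\mathcal T,D^b(\Theta)\rangle$.*
2. *For every closed point $i_x\colon x\hookrightarrow X$, the category $\mathcal S_x=\{M\in D^b(A(x)):i_{x*}M\in\mathcal T\}$ absorbs singularities. Both its orthogonals are equivalent to $D^b(k)$.*
3. *If $d\le2$, then $\mathcal S_x$ is generated by all simple $A(x)$-modules but one.*

For $d=1$ the Brauer condition is automatic by Tsen's theorem. Corollary 5.1 then recovers Baumann's $\mathbb P^{\infty,2}$-objects, and it gives their analogues for $d=2$.

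**Theorem D.** *There is a non-maximal Cohen–Macaulay tame order $A$ of global dimension four, over a four-dimensional complete normal local $\mathbb C$-algebra, such that $\operatorname{mod}B\to\operatorname{mod}A$ is not full for any reflexive overorder $B\neq A$.*

Thus the bound in Theorem A is optimal, even if one is allowed to choose the maximal overorder.

For skew group algebras of subgroups of $GL_2(\mathbb C)$ and $GL_3(\mathbb C)$, our results overlap with [K1, K2, IN], which give further geometric information in those cases. What is new is the treatment of all tame orders, with arbitrary Brauer class and characteristic, together with the criterion in Theorem C and the sharp bound.

## 2. Preliminaries

**Lemma 2.1.** *Let $A\to A'$ be a homological epimorphism of coherent algebras, with $\operatorname{gldim}A<\infty$. Then restriction embeds $D^b(A')$ as an $X$-linear admissible subcategory of $D^b(A)$, and $\operatorname{gldim}A'_x\le\operatorname{gldim}A_x$.*

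*Proof* (cf. [GL, §4]). The left and right adjoints of restriction are $-\otimes_A^{\mathbf L}A'$ and $\mathbf R\mathcal Hom_A(A',-)$. They preserve bounded coherent complexes because $\operatorname{gldim}A<\infty$. The counit
$$N\otimes^{\mathbf L}_AA'=N\otimes^{\mathbf L}_{A'}(A'\otimes^{\mathbf L}_AA')\to N$$
is an isomorphism, so restriction is fully faithful. The same holds on stalks. Hence Ext groups of $A'_x$-modules may be computed over $A_x$. ∎

**Lemma 2.2.** *Let $A$ be an order of finite global dimension, and let $y$ be a proper generization of $x$. Then $\operatorname{gldim}A_y<\operatorname{gldim}A_x$. In particular, a smoothing satisfies $\operatorname{gldim}A_x=\dim\mathcal O_{X,x}$ for all $x$, and is tame.*

*Proof.* Choose $t\in\mathfrak m_x$ invertible at $y$. A simple $A_y$-module is the localization of a finitely generated $A_x$-submodule $M$, on which $t$ acts injectively. Nakayama's lemma gives $\operatorname{pd}M/tM=\operatorname{pd}M+1$. Thus every simple $A_y$-module has projective dimension less than $\operatorname{gldim}A_x$.

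For the last assertion, apply this along a maximal chain of specializations through $x$. ∎

**Lemma 2.3.** *Let $A$ be tame, and let $L$ be a coherent left or right $A$-module that is reflexive over $\mathcal O_X$. Then $\operatorname{pd}L_x\le\max(0,\operatorname{gldim}A_x-2)$.*

*Proof.* Write $L^\dagger=\mathcal Hom_A(L,A)$. In codimension at most one, $L$ is a lattice over a hereditary order, hence projective. So $L\to L^{\dagger\dagger}$ is an isomorphism in codimension one. Both sheaves are reflexive, so it is an isomorphism everywhere. Dualizing a local presentation of $L^\dagger$ now exhibits $L$ as a second syzygy. ∎

The next lemma is the reason for the bound three.

**Lemma 2.4.** *Let $A$ be tame with $\operatorname{gldim}A\le3$. Let $L$ be a right and $L'$ a left coherent $A$-module, both reflexive over $\mathcal O_X$. Then $\mathcal Tor_i^A(L,L')=0$ for $i>0$, and $L\otimes_AL'$ is torsion-free.*

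*Proof.* Work locally. By Lemma 2.3 there is a projective resolution $0\to P_1\to P_0\to L\to0$. The module $\operatorname{Tor}_1^A(L,L')$ is torsion and embeds in the reflexive module $P_1\otimes_AL'$, so it vanishes. We obtain
$$0\to P_1\otimes_AL'\to P_0\otimes_AL'\to L\otimes_AL'\to0 .$$

At a point of codimension at least two, the first two terms have depth at least two. So the third has depth at least one. At a point of codimension one, $L$ is projective, so the third term is torsion-free. Hence only the generic point can be associated to $L\otimes_AL'$. ∎

We also use the structure theory of a hereditary order over a discrete valuation ring [R, §39]. After completion, it is the stabilizer of a periodic chain of lattices over the maximal order of a division algebra. The period is the number of simple modules, and the overorders are the stabilizers of the nonempty periodic subchains.

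Finally, a reflexive order on $X$ is determined by its stalks in codimension one. Finitely many of these stalks may be replaced by arbitrary orders.

## 3. Proof of Theorem A

By Lemma 2.4, $B\otimes^{\mathbf L}_AB$ is a torsion-free sheaf in degree zero. Its multiplication map to $B$ is surjective and generically bijective, hence bijective. So $A\to B$ is a homological epimorphism.

The construction of the complement follows a known pattern for ring epimorphisms of projective dimension one [GL, AKL]. We give a direct argument for sheaves. Consider the sequence of $A$-bimodules
$$0\to A\to B\to Q\to0. \tag{1}$$
By Lemma 2.3, the right modules $B$ and $Q$ have local projective dimension at most one. Since $Q\otimes_A^{\mathbf L}B=0$, adjunction gives
$$\mathbf R\mathcal Hom_A(Q,N)=0\qquad\text{for }N\in D^b(B). \tag{2}$$
Taking $N=B$, we see that the connecting map
$$\delta\colon E=\mathcal Hom_A(Q,Q)\to\mathcal Ext^1_A(Q,A)$$
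is an isomorphism of $A$-bimodules.

Locally choose a projective resolution $0\to P_1\to P_0\to Q\to0$. Since $Q$ is torsion, $Q^\dagger=0$. Therefore
$$0\to P_0^\dagger\to P_1^\dagger\to E\to0$$
is a projective resolution of the left module $E$. Consequently, for $M\in D^b(A)$, we have on stalks
$$M\otimes^{\mathbf L}_AE\cong\mathbf R\mathcal Hom_A(Q,M)[1]. \tag{3}$$

If the right side vanishes, then (1) shows that $\mathbf R\mathcal Hom_A(B,M)\to M$ is an isomorphism. Together with (2), this proves
$$M\otimes_A^{\mathbf L}E=0\iff M\in D^b(B). \tag{4}$$

Next apply $\mathcal Hom_A(-,A)$ to (1). The connecting map sends $1\in A$ to the class of (1), which is $\delta(\mathrm{id}_Q)$ up to sign. We get an exact sequence of right $A$-modules
$$0\to\mathcal Hom_A(B,A)\to A\xrightarrow{\ \lambda\ }E\to\mathcal Ext^1_A(B,A)\to0. \tag{5}$$
The outer terms are right $B$-modules, through left multiplication on $B$. By (4) they are killed by $-\otimes^{\mathbf L}_AE$. Thus $\lambda\otimes1\colon E\to E\otimes^{\mathbf L}_AE$ is an isomorphism, and multiplication is its inverse. With Lemma 2.1, this proves part 1, and the admissibility and linearity in part 2.

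For $N\in D^b(B)$ and $N'\in D^b(E)$, (4) gives
$$\operatorname{Hom}_A(N,N')=\operatorname{Hom}_E(N\otimes_A^{\mathbf L}E,N')=0 .$$
For $M\in D^b(A)$, complete the unit to a triangle $M'\to M\to M\otimes^{\mathbf L}_AE$. Since $\lambda$ is a homological epimorphism, $M'\otimes^{\mathbf L}_AE=0$. So $M'\in D^b(B)$ by (4). This proves part 2.

The depth lemma applied to (1) shows that all associated points of the torsion sheaf $Q$ have codimension one. The sheaf $E$ has the same support as $Q$ and locally embeds in some $Q^n$. So it has the same associated points. If $\operatorname{gldim}A\le2$, then $B$ is locally projective by Lemma 2.3, and (5) shows that $\lambda$ is surjective. ∎

## 4. Proof of Theorem B

The following is a global form of the principle, due to König–Wiedemann [KW], that one-dimensional orders of global dimension two are quasi-hereditary.

**Lemma 4.1.** *Let $E$ be a torsion-free coherent algebra on an integral $k$-curve $C$, with $\operatorname{gldim}E\le2$. Suppose that its generic stalk $E_\eta$ is simple, and let $\widetilde C$ be the normalization of $C$ in the centre of $E_\eta$. Then there is a $C$-linear decomposition with admissible components*
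$$D^b(E)=\langle F_1,\dots,F_n,D^b(\widetilde C)\rangle,$$
*where each $F_i$ is exceptional and supported at one closed point.*

*Proof.* By Tsen's theorem, $E_\eta$ is a matrix algebra over $k(\widetilde C)$. The order $E\cdot\mathcal O_{\widetilde C}$ stabilizes a lattice. So it lies in a maximal order $H=\mathcal End(\mathcal V)$, where $\mathcal V$ is a vector bundle on $\widetilde C$. We view $H$ as a coherent algebra on $C$. Then $D^b(H)\simeq D^b(\widetilde C)$.

Consider the $(H,E)$-bimodule $P=\{a\in E:Ha\subseteq E\}$. It is the $E$-dual of the left module $H$, hence locally a second syzygy. So it is a locally projective right $E$-module. Since $P_\eta=E_\eta$, the algebra $\mathcal End_E(P)$ is an order containing $H$, and therefore equals $H$. Both $P$ and $P^\dagger=\mathcal Hom_E(P,E)$ are torsion-free, hence locally projective over $H$.

It follows that $-\otimes_HP\colon D^b(H)\to D^b(E)$ is fully faithful. Its right adjoint is $\mathcal Hom_E(P,-)$, and its left adjoint is $-\otimes^{\mathbf L}_E\mathcal Hom_H(P,H)$.

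The bimodule $P^\dagger\otimes_HP$ is locally projective over $E$ on each side, and in particular is torsion-free. The evaluation map to $E$ is generically bijective, so it is injective. Its image is the trace ideal $J$ of $P$, which satisfies $J^2=J$ and $PJ=P$.

Since $J$ is locally projective and $\mathcal Tor_1^E(E/J,E/J)=J/J^2=0$, the map $E\to E/J$ is a homological epimorphism. Since $PJ=P$, the functor $\mathcal Hom_E(P,-)$ kills $E/J$-modules. The triangles
$$(M\otimes_EP^\dagger)\otimes_HP\to M\to M\otimes^{\mathbf L}_EE/J$$
now give $D^b(E)=\langle D^b(E/J),D^b(H)\rangle$.

The algebra $E/J$ is finite-dimensional, and has global dimension at most two by Lemma 2.1. Every such algebra is quasi-hereditary [DR]. Its standard modules form a full exceptional sequence. Each is indecomposable, hence supported at one point. Each generates a $C$-linear subcategory, because a perfect complex on $C$ is a bounded complex of free modules near that point. ∎

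*Proof of Theorem B.* By Section 2 there is a chain of reflexive orders
$$A=B_0\subset B_1\subset\dots\subset B_m=B$$
in which each step changes one stalk of codimension one and lowers its number of simple modules by one. Exactly $r_C-1$ steps occur at $C$. By Theorem A, every $B_j$ is tame of global dimension at most two. Applying Theorem A repeatedly gives
$$D^b(A)=\langle D^b(E_1),\dots,D^b(E_m),D^b(B)\rangle .$$
Here $E_j$ is a quotient of $B_{j-1}$ of global dimension at most two. Its only associated point is the generic point $\eta$ of the divisor $C$ changed at step $j$.

All our inclusion and projection functors preserve supports. The decompositions therefore restrict, over each local ring, to complexes with cohomology of finite length. The Grothendieck group of such complexes is free on the simple modules. At $\eta$ this gives
$$s_\eta(E_j)=s_\eta(B_{j-1})-s_\eta(B_j)=1 .$$

An artinian algebra of finite global dimension with one simple module is simple. So $(E_j)_\eta$ is a simple quotient of $(B_{j-1})_\eta$, and its centre is $k(\widetilde C)$. Since $E_j$ embeds in its stalk at $\eta$, it is a torsion-free $\mathcal O_C$-algebra. Lemma 4.1 now gives the decomposition.

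The same count in Grothendieck groups at a closed point $x$ gives the formula for $n_x$. ∎

## 5. Proof of Theorem C

By Lemma 2.2, $A$ is tame and $\operatorname{gldim}A_x=\dim\mathcal O_{X,x}$ for all $x$.

### Existence

Let $\Theta$ be as in the statement. Choose a $(\Theta_K,A_K)$-bimodule giving a Morita equivalence, and a coherent $\mathcal O_X$-submodule $L_0$ spanning it. Let $L$ be the reflexive hull of $\Theta L_0A$. Then $\mathcal End_A(L)$ is an order in $\Theta_K$ containing the maximal order $\Theta$, so it equals $\Theta$. We claim that
$$\mathbf R\mathcal Hom_A(L,L)=\Theta. \tag{6}$$

By Lemma 2.3, $L$ is projective at points of codimension at most two. At a point of codimension three, take a projective resolution $0\to P_1\to P_0\to L\to0$. It gives
$$0\to\Theta\to\operatorname{Hom}_A(P_0,L)\to\operatorname{Hom}_A(P_1,L)\to\operatorname{Ext}_A^1(L,L)\to0 .$$
The first term has depth three, and the next two have depth at least two. So the image of the middle map has depth at least two, and the last term has depth at least one. The last term also has finite length, so it vanishes. This proves (6).

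Both algebras are flat over $X$ and have finite global dimension. The $X$-linear functor
$$\Phi=-\otimes^{\mathbf L}_\Theta L\colon D^b(\Theta)\to D^b(A)$$
has right adjoint $\mathbf R\mathcal Hom_A(L,-)$ and left adjoint $-\otimes_A^{\mathbf L}\mathbf R\mathcal Hom_\Theta(L,\Theta)$. By (6), the unit for the right adjoint is an isomorphism on the local generator $\Theta$. Hence $\Phi$ is fully faithful.

Let $\mathcal T$ be the kernel of $\mathbf R\mathcal Hom_A(L,-)$. It is $X$-linear, it consists of torsion complexes, and $D^b(A)=\langle\mathcal T,\Phi D^b(\Theta)\rangle$. In particular $\mathcal T$ is left admissible.

To see that it is right admissible, write $\Psi=\mathbf R\mathcal Hom_A(L,-)=-\otimes^{\mathbf L}_AL^*$, where $L^*=\mathbf R\mathcal Hom_A(L,A)$. Thus $\Psi$ has the right adjoint $\Phi'=\mathbf R\mathcal Hom_\Theta(L^*,-)$. In an adjoint triple $\Phi\dashv\Psi\dashv\Phi'$, the functor $\Phi'$ is fully faithful whenever $\Phi$ is. So $D^b(A)=\langle\Phi'D^b(\Theta),\mathcal T\rangle$.

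An Azumaya algebra is smooth and proper over $X$. Hence $\mathcal T$ is a deformation absorption satisfying part 1.

### The fibres

The complex $\mathbf Li_x^*L$ is perfect over $A(x)$. By (6), its derived endomorphism algebra is the matrix algebra $\Theta(x)$. Thus $\mathbf Li_x^*L\cong F^{\oplus n}$ for an exceptional perfect complex $F$. By adjunction, $\mathcal S_x=F^\perp$.

The Nakayama functor is an equivalence $K^b(\operatorname{proj}A(x))\to K^b(\operatorname{inj}A(x))$. So the image $F'$ of $F$ is exceptional. It satisfies $\operatorname{Hom}(M,F')\cong\operatorname{Hom}(F,M)^*$ for all $M\in D^b(A(x))$. As $\operatorname{Ext}^\bullet(F,M)$ is finite-dimensional, we obtain
$$D^b(A(x))=\langle\mathcal S_x,F\rangle=\langle F',\mathcal S_x\rangle .$$
This proves part 2.

If $d\le2$, then $L$ is locally projective, so $F$ is an indecomposable projective module. Then $F^\perp$ is generated by the simple modules other than the top of $F$. This proves part 3.

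### Necessity

We use three standard facts about linear categories [P, §§3–4]. Linear semiorthogonal decompositions admit base change. Smoothness is preserved by base change. Smoothness passes to linear semiorthogonal components.

Let $\mathcal T$ be a deformation absorption, and put $\mathcal D={}^\perp\mathcal T$. Let $R$ be the completed local ring at a point $\eta$ of codimension one, with residue field $\kappa$. Then $D^b(A_R)=\langle\mathcal T_R,\mathcal D_R\rangle$, where $\mathcal T_R$ is torsion and $\mathcal D_R$ is smooth over $R$. So $\mathcal D_R$ contains a non-torsion object.

The order $A_R$ is hereditary. Hence every complex is the sum of its shifted cohomology modules, and every finitely generated module is the sum of a torsion module and a projective module. It follows that $\mathcal D_R$ contains an indecomposable projective $P$. The ring $\Delta=\operatorname{End}(P)$ is the maximal order of the division algebra underlying $A_K\otimes_K\operatorname{Frac}R$. It is local and hereditary.

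The functor $\mathbf R\operatorname{Hom}(P,-)$ exhibits $\operatorname{thick}(P)\simeq D^b(\Delta)$ as an $R$-linear semiorthogonal component of $\mathcal D_R$. So $\Delta$ is smooth over $R$. Therefore $\Delta\otimes_R\kappa$ has finite global dimension after every extension of $\kappa$. Being local and artinian, it is a division algebra, and its centre is separable over $\kappa$. Hence $\Delta$ is separable over its centre $R$, that is, Azumaya.

A maximal $\mathcal O_{X,\eta}$-order in $A_K$ has a matrix algebra over $\Delta$ as its completion, so it too is Azumaya. Thus $[A_K]\in\operatorname{Br}(\mathcal O_{X,\eta})$ for every $\eta$ of codimension one. By purity [Č], this class extends to $X$. By Gabber's theorem for quasi-projective schemes [dJ], the extension is represented by an Azumaya algebra. ∎

### Semiorthogonal sequences in the fibres

**Corollary 5.1.** *In Theorem C, suppose that $\Theta$ exists and $1\le d\le2$. Then $\mathcal S_x$ is generated by a semiorthogonal sequence of $s_x(A)-1$ objects. Their self-extension algebras are as follows, with all $\theta$'s in degree two.*

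* *If $d=1$, the objects are simple modules, each with algebra $k[\theta]$.*
* *If $d=2$, there are $n_x$ objects with algebra $k[\theta_1,\theta_2]$. In addition, each branch of multiplicity $m$ of a curve $C$ at $x$ contributes $r_C-1$ objects with algebra $k[\theta]\otimes\operatorname{Ext}^\bullet_{k[t]/(t^m)}(k,k)$.*

*Proof.* Here $L$ is locally free over $\mathcal O_X$. So the commutant $B$ of $\Theta$ on $L$ is an Azumaya overorder of $A$, and $\Phi D^b(\Theta)=D^b(B)$.

If $d=2$, decompose $\mathcal T$ by Theorem B. Since $B$ is Azumaya, each $\widetilde C$ is the ordinary normalization of $C$. If $d=1$, Theorem A gives $\mathcal T=D^b(E)$ for a finite-dimensional hereditary quotient $E$ of $A$. Its simple modules, suitably ordered, form a full exceptional sequence.

Over $R=\mathcal O_{X,x}$, the components of $\mathcal T$ are therefore categories $D^b(\Gamma)$, where $\Gamma$ is $k$ or the semilocal ring of some $\widetilde C$ over $x$. Pass to unbounded derived categories and base change along $R\to k$ [P, §3]. The resulting inclusion and projection functors commute with restriction of scalars to $R$. Before base change they preserve finite-dimensionality of total cohomology, so they do so afterwards.

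Thus $\mathcal S_x$ decomposes into the categories of dg modules with finite-dimensional cohomology over the algebras $\Gamma\otimes^{\mathbf L}_Rk$. We compute these algebras with the Koszul complex.

* For $\Gamma=k$ we get an exterior algebra on $d$ generators of degree $-1$.
* For a curve we get a product over its branches. On a branch of multiplicity $m$, the two parameters of $R$ generate the ideal $(t^m)\subset k[[t]]$. The corresponding factor is $k[t]/(t^m)\otimes k[\varepsilon]/(\varepsilon^2)$, with $\deg\varepsilon=-1$.

Each factor is a local dg algebra in non-positive degrees. So its residue field generates the modules with finite-dimensional cohomology. The Ext algebra of that residue field is as stated. The number of objects follows from the count in Section 4. ∎

## 6. Proof of Theorem D

We replace some projective modules of a skew group algebra by syzygies, in the spirit of the mutations of Iyama–Reiten [IR].

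Grade $S=\mathbb C[[u,y_1,y_2,y_3]]$ by $\mathbb Z/14$, with $\deg u=1$ and $\deg y_i=2$. The ring $R=S_0$ is a complete normal local domain of dimension four. In this section $S$-modules are graded, and Hom and Ext mean their degree-zero parts. Let $P_h$ be the free module generated in degree $h$, and let $\langle7\rangle$ denote the degree shift by $7$.

Put $\mathfrak m=(u,y_1,y_2,y_3)$ and $N=S/(u^2,y_1,y_2,y_3)$. The Koszul resolutions are
$$0\to P_7\to P_5^3\oplus P_6\to P_3^3\oplus P_4^3\to P_1\oplus P_2^3\to P_0\to S/\mathfrak m\to0, \tag{7}$$
$$0\to P_8\to P_6^4\to P_4^6\to P_2^4\to P_0\to N\to0. \tag{8}$$
Let $U$ be the second syzygy in (7). Let $V$ and $W$ be the second and third syzygies in (8). Define
$$P=\bigoplus_{h\not\equiv0,1\ (\mathrm{mod}\ 7)}P_h,\qquad M=P\oplus U\oplus U\langle7\rangle\oplus W\oplus W\langle7\rangle,\qquad A=\operatorname{End}(M).$$
The module $M$ is reflexive, has projective dimension two, and satisfies $M\cong M\langle7\rangle$.

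**Step 1: $M$ is tilting.** By (7) and (8):

* $\operatorname{Ext}^i(S/\mathfrak m,P_h)\ne0$ exactly when $i=4$ and $h=7$;
* $\operatorname{Ext}^i(N,P_h)\neq0$ exactly when $i=4$ and $h\in\{7,8\}$.

Hence
$$\operatorname{Ext}^{>0}(M,P)=0,\qquad\operatorname{Ext}^2(M,P_8)=0,\qquad\operatorname{Ext}^1(M,P_1)\ne0. \tag{9}$$
For $i>0$, dimension shifting along the resolutions of $U$ and $W$ gives
$$\operatorname{Ext}^i(M,U)\cong\operatorname{Ext}^{i+2}(M,P_7)=0,\qquad\operatorname{Ext}^i(M,W)\cong\operatorname{Ext}^{i+1}(M,P_8)=0 .$$
Using $M\cong M\langle7\rangle$, we conclude that $\operatorname{Ext}^{>0}(M,M)=0$.

The same resolutions and their shifts put $P_7,P_8,P_0,P_1$ in $\operatorname{thick}(M)$. Thus $M$ is a tilting module over the skew group algebra $S*\mu_{14}$. In particular $A$ has finite global dimension.

**Step 2: $A$ is a Cohen–Macaulay tame order of global dimension four.** After inverting $u$, taking the degree-zero part is an equivalence of module categories. So $A_K=\operatorname{End}_K(M_0\otimes_RK)$, and $A$ is an $R$-order.

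Let $T=\mathbb C[[u^{14},y_1^7,y_2^7,y_3^7]]\subset R$. The $S$-module $\operatorname{Hom}_T(S,T)$, taken in all degrees, is free on a generator of degree $-(13+36)\equiv7$. Duality for perfect complexes gives
$$\mathbf R\operatorname{Hom}_T(A,T)\cong\mathbf R\operatorname{Hom}(M,M\langle7\rangle).$$
The right side lies in degree zero and is free of rank one over $A$ on each side.

So $A$ is free over $T$, hence Cohen–Macaulay and reflexive over $R$. Moreover $\operatorname{Ext}^i_A(-,A)\cong\operatorname{Ext}_T^i(-,T)$. Since $\operatorname{gldim}A$ is finite, this implies $\operatorname{gldim}A_{\mathfrak q}=\operatorname{ht}\mathfrak q$ for every prime $\mathfrak q$ of $T$. The claim follows.

**Step 3: the overorders.** Write $(-)^{\rm ev}$ and $(-)^{\rm odd}$ for the even and odd parts of a graded module. They are graded modules over $S'=\mathbb C[[u^2,y_1,y_2,y_3]]$. The algebras of graded endomorphisms
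$$B=\operatorname{End}_{S'}(M^{\rm ev}),\qquad B'=\operatorname{End}_{S'}(M^{\rm odd})$$
are reflexive overorders of $A$.

At a height-one prime other than $\mathfrak p=uS\cap R$, the element $u$ is invertible. There $A$, $B$ and $B'$ coincide and are maximal.

At $\mathfrak p$, the element $y_1$ is invertible and $t=u^2/y_1$ is a uniformizer of $R_{\mathfrak p}$. The graded free module $M_{\mathfrak p}$ has generators of both parities. So $A_{\mathfrak p}$ is the stabilizer of the chain
$$(M_0)_{\mathfrak p}\supsetneq(u/y_1)(M_1)_{\mathfrak p}\supsetneq t(M_0)_{\mathfrak p}.$$
Its two proper overorders are $B_{\mathfrak p}$ and $B'_{\mathfrak p}$.

Hence $B$ and $B'$ are exactly the proper reflexive overorders of $A$. The isomorphism $M\cong M\langle7\rangle$ induces an automorphism of $A_K$ that preserves $A$ and exchanges them. It suffices to treat $B$.

**Step 4: a $B$-module and its presentation over $A$.** Multiplication $u\colon P_1^{\rm odd}\to P_1^{\rm ev}$ is bijective. So each graded $S'$-linear map $f\colon M^{\rm ev}\to P_1^{\rm ev}$ extends uniquely to an $S$-linear map, by $f(m)=u^{-1}f(um)$ for odd $m$. Therefore the $A$-module
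$$Y=\operatorname{Hom}(M,P_1)=\operatorname{Hom}_{S'}(M^{\rm ev},P_1^{\rm ev})$$
is the restriction of a $B$-module.

By (9) and Step 1, $P_1$ is not a summand of $M$. So no map $M\to P_1$ is surjective, and $Y=\operatorname{Hom}(M,\mathfrak mP_1)$.

Consider the map $(u^2,y_1,y_2,y_3,u)\colon P_2^4\oplus P_1\to P_0$. Its kernel is isomorphic to $U\oplus P_2$, because the generator $u^2$ of its image is redundant. Projecting this kernel to $P_1$ gives
$$0\to V\to U\oplus P_2\to\mathfrak mP_1\to0. \tag{10}$$
We also have $0\to W\to P_4^6\to V\to0$. By Step 1, $\operatorname{Ext}^1(M,W)=0$ and $\operatorname{Ext}^1(M,V)\cong\operatorname{Ext}^2(M,W)=0$. We obtain a projective presentation over $A$:
$$\operatorname{Hom}(M,P_4^6)\to\operatorname{Hom}(M,U\oplus P_2)\to Y\to0. \tag{11}$$

**Step 5: restriction is not full.** Suppose it is full. Then the counit $Y\otimes_AB\to Y$ is an isomorphism. For $G\in\operatorname{add}M$ we have $\operatorname{Hom}(M,G)\otimes_AB=\operatorname{Hom}_{S'}(M^{\rm ev},G^{\rm ev})$. Tensoring (11) with $B$ therefore gives an exact sequence
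$$\operatorname{Hom}_{S'}(M^{\rm ev},(P_4^6)^{\rm ev})\to\operatorname{Hom}_{S'}(M^{\rm ev},(U\oplus P_2)^{\rm ev})\to\operatorname{Hom}_{S'}(M^{\rm ev},P_1^{\rm ev}).$$
By (10), this says that every map $M^{\rm ev}\to V^{\rm ev}$ lifts along $(P_4^6)^{\rm ev}\to V^{\rm ev}$.

The functor $(-)^{\rm ev}$ is exact and sends each $P_h$ to a free $S'$-module of rank one. It turns both (7) and (8) into graded free resolutions of the residue field of $S'$ in degree zero. The second of these is the minimal resolution. So $U^{\rm ev}$ is the sum of $V^{\rm ev}$ and a free module. Both have rank three, so $U^{\rm ev}\cong V^{\rm ev}$.

Thus $V^{\rm ev}$ is a summand of $M^{\rm ev}$, and its identity map lifts to $(P_4^6)^{\rm ev}$. This makes $V^{\rm ev}$ free. But it is the second syzygy of the residue field of a four-dimensional regular local ring, so it has projective dimension two. This contradiction proves Theorem D. ∎

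**Remark 6.1.** Perform the same construction with two variables $y_i$, replacing $14$ and $7$ by $10$ and $5$, and taking $W=V$. Then $M$ has projective dimension one, and the arguments of Steps 1–3 give a Cohen–Macaulay tame order $A$ of global dimension three. The overorder $B$ has the $R$-summand $\operatorname{Hom}_{S'}(P_9^{\rm ev},U^{\rm ev})=U_0$, whose second local cohomology is $\mathbb C$. So $B$ is not Cohen–Macaulay, and hence not flat over $A$. Theorem A therefore covers non-flat overorders, which do not occur in global dimension at most two.

**Remark 6.2.** The centre in Theorem D is singular. We do not know whether the existence statement in Theorem C holds over smooth bases of dimension at least four.
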